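\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill
  \rule{0.5em}{0.5em} \medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ctm}{\mathfrak{c}}
\DeclareMathOperator{\basic}{basic}
\DeclareMathOperator{\cof}{cof}
\newcommand{\cofc}[1]{\cof([#1]^{\aleph_0},\subseteq)}

\begin{document}

\title{Short Proofs on the Size of Basic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\basic(X)$ be the least size of a family $\Phi\subseteq C(X)$ such that
each member of $C(X)$ is a finite sum of functions $g\circ\phi$ with
$\phi\in\Phi$ and $g\in C(\R)$. We give short proofs of the two dichotomies of
Feng and Gartside, using only Kolmogorov's superposition theorem for cubes and
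textbook facts. For separable metrizable $X$, $\basic(X)$ is finite if $X$ is
locally compact and finite dimensional, and is $\ctm$ otherwise. For compact $K$
of uncountable weight $\kappa$, $\basic(K)$ is $\cofc{\kappa}$ if $K$ is finite
dimensional, and is $|C(K)|=\kappa^{\aleph_0}$ otherwise. The second result
needs no further hypothesis on $K$, which answers a question of theirs.
\end{abstract}

\section{Introduction}

Kolmogorov's answer to Hilbert's 13th Problem shows that finitely many fixed
functions on a cube, together with addition and functions of one variable,
produce all the others. We need it in the following form, where $I=[0,1]$.

\begin{theorem}[Kolmogorov, \cite{Kol}]\label{KST}
For each $m\ge1$ there are $\theta_1,\ldots,\theta_{2m+1}\in C(I^m)$ such that
every $F\in C(I^m)$ equals $\sum_{q=1}^{2m+1}g_q\circ\theta_q$ for suitable
$g_q\in C(\R)$.
\end{theorem}

Spaces are non-empty and Tychonoff. We write $C(X)$ for the continuous real
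functions on $X$, $C^*(X)$ for the Banach space of bounded ones, $w(X)$ for the
weight, and $\ctm$ for $2^{\aleph_0}$. In Sternfeld's terminology \cite{St},
$\Phi\subseteq C(X)$ is {\bf basic} when each $f\in C(X)$ is a finite sum
$\sum_i g_i\circ\phi_i$ with $\phi_i\in\Phi$ and $g_i\in C(\R)$. The least size
of such a family is $\basic(X)$. It is at most $|C(X)|$, since $C(X)$ is basic.

Finite basic families were found by Ostrand \cite{Ost} for finite dimensional
compact metric spaces, by Doss \cite{Doss} for $\R^n$, and by Gartside and Feng
\cite{FG1} for all finite dimensional, locally compact, separable metrizable
spaces. Feng and Gartside \cite{FG} then computed $\basic(X)$ for two classes of
spaces. Their first result (Theorem~\ref{sm} below) is that for separable
metrizable $X$,
\begin{itemize}
\item[either] $X$ is locally compact and finite dimensional, and $\basic(X)$ is
finite,
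\item[or] one of these two properties fails, and $\basic(X)=\ctm$.
\end{itemize}
Their second concerns a compact space $K$ of uncountable weight $\kappa$. (Compact
spaces of countable weight are metrizable, and fall under the first.) Let
$\cofc{\kappa}$ be the least number of countable subsets of $\kappa$ such that
every countable subset of $\kappa$ lies inside one of them. Then
\begin{itemize}
\item[either] $K$ is finite dimensional, and $\basic(K)=\cofc{\kappa}$,
\item[or] $K$ is infinite dimensional, and $\basic(K)=|C(K)|=\kappa^{\aleph_0}$.
\end{itemize}
In \cite{FG} it is assumed that $\kappa$ has uncountable cofinality or that $K$
has a discrete subset of size $\kappa$. Theorem~\ref{cpt} drops both assumptions,
and Proposition~\ref{lower} answers \cite[Question~16]{FG}.

The only earlier proof we know is the one in \cite{FG}. It builds `independent'
Cantor sets of functions from the Kuratowski--Mycielski theorem, extensions of
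maps into spheres and a theorem of Dowker, with three separate constructions for
infinite dimensional spaces. Its upper bounds rest on inverse limits and on
\cite{FG1}, where Ostrand's inductive construction is carried out afresh for
non-compact spaces. None of this is needed here. One power series handles all
infinite dimensional normal spaces (Proposition~\ref{inf}). A second series gives
the lower bound $\cofc{\kappa}$ (Proposition~\ref{lower}). One identity reduces
the locally compact case to the compact case (Proposition~\ref{lc}).

Several ingredients are borrowed. The power series is Klee's device
\cite[Theorem~2.4]{Klee} for showing that fewer than $\ctm$ hyperplanes cannot
cover a separable Banach space; see also \cite{GK}. The second series is the
familiar way to place the Baire space $\kappa^\omega$ in a Banach space, and
$\cofc{\kappa}$ occurs in related Banach space problems in \cite{BS,GK}.
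Lemma~\ref{finite} is Hurewicz's category proof of the embedding theorem (see
\cite{HW}) followed by Theorem~\ref{KST}; it could also be read off from
\cite{Mar} and \cite{Ost}. Cutting a function into compactly supported pieces,
as in Proposition~\ref{lc}, is done in \cite{FG1}. Propositions~\ref{fan}
and~\ref{upper} are shortened forms of arguments in \cite{FG}.

Besides Theorem~\ref{KST} we use the theorems of Tietze, Baire, Hahn--Banach and
Stone--Weierstrass, and the first facts about covering dimension \cite{Eng}.
Recall that $\dim X\le n$ means that each finite open cover has a finite open
refinement of \emph{order} at most $n$, that is, with no point in more than $n+1$
members. Subspaces of $\R^n$ have dimension at most $n$. Dimension does not rise
on passing to a closed subspace. A normal space which is a countable union of
closed subspaces of dimension at most $n$ has dimension at most $n$.

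\section{Separable Metrizable Spaces}

Say that $f\in C(X)$ \emph{factors through} a continuous map $\phi:X\to\R^n$ if
$f=g\circ\phi$ for some $g\in C(\R^n)$. All our lower bounds start from the next
lemma.

\begin{lemma}\label{count}
(a) If $\Phi$ is basic for $X$, then each $f\in C(X)$ factors through a finite
tuple $(\phi_1,\ldots,\phi_n)$ of members of $\Phi$. There are at most
$|\Phi|+\aleph_0$ such tuples.

(b) Let $\phi:X\to\R^n$ be continuous and bounded on $Y\subseteq X$, and let
$\epsilon>0$. A family of functions which factor through $\phi$, and are pairwise
at uniform distance at least $\epsilon$ on $Y$, is countable.
\end{lemma}

\begin{proof}
For (a), take $g(y)=\sum_i g_i(y_i)$. For (b), choose a closed cube
$Q\supseteq\phi(Y)$. The outer functions $g$ are pairwise at distance at least
$\epsilon$ in $C(Q)$, which is separable.
\end{proof}

\begin{theorem}\label{sm}
A separable metrizable space $X$ has $\basic(X)$ finite if it is locally compact
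and finite dimensional, and has $\basic(X)=\ctm$ otherwise.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{lc}. If $X$ is infinite dimensional, or is
not locally compact, then $\basic(X)\ge\ctm$ by Proposition~\ref{inf} or
Proposition~\ref{fan}. Separability gives $\basic(X)\le|C(X)|\le\ctm$.
\end{proof}

\paragraph{The Infinite Dimensional Case}

\begin{prop}\label{inf}
If $X$ is normal and infinite dimensional, then $\basic(X)\ge\ctm$.
\end{prop}

\begin{proof}
For each $n\ge1$ take a finite open cover $\mathcal{U}_n$ with no finite open
refinement of order at most $n$. By normality we may shrink it to a cover by
cozero sets. So there are continuous $f_0,f_1,\ldots:X\to I$ such that each
member of each $\mathcal{U}_n$ has the form $\{f_k>0\}$. Put
\[ h_t=\sum_{k\ge0}t^kf_k\in C^*(X) \qquad (0<t\le 1/2). \]
By Lemma~\ref{count}(a), it is enough to show that for any given continuous
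$\phi:X\to\R^n$ there are only finitely many $t$ such that $h_t$ factors through
$\phi$.

Let $A=\{g\circ\phi:g\in C^*(\phi(X))\}$. This is an isometric copy of
$C^*(\phi(X))$, hence a closed linear subspace of $C^*(X)$, and it contains every
bounded function that factors through $\phi$. Some $f_k$ is outside $A$. Otherwise
$\mathcal{U}_n$ would be the preimage of a finite open cover of $\phi(X)$. As
$\phi(X)\subseteq\R^n$, that cover has a finite open refinement of order at most
$n$, whose preimage contradicts the choice of $\mathcal{U}_n$.

By Hahn--Banach, some bounded linear functional $\lambda$ vanishes on $A$ but not
on every $f_k$. Then $\lambda(h_t)=\sum_k\lambda(f_k)t^k$ is a non-zero power
series with bounded coefficients, so it has finitely many zeros in $[0,1/2]$.
Thus $h_t\in A$ for only finitely many $t$.
\end{proof}

\paragraph{Failure of Local Compactness}

\begin{prop}\label{fan}
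If $(X,d)$ is a metric space which is not locally compact, then
$\basic(X)\ge\ctm$.
\end{prop}

\begin{proof}
Let $p$ have no compact neighborhood. Each closed ball about $p$ contains a
countably infinite closed discrete set missing $p$. Choose such sets
$D_j=\{x_{j,m}:m\in\N\}$ for $j\ge1$, listed without repetition, with $D_{j+1}$
inside the ball of radius $d(p,D_j)/2$. The $D_j$ are disjoint and converge to
$p$, so $F=\{p\}\cup\bigcup_jD_j$ is closed and $p$ is its only non-isolated
point.

For $S\subseteq\N$ let $f_S(x_{j,m})=1/j$ when $m\in S$, and let $f_S$ be zero on
the rest of $F$. This is continuous on $F$; extend it continuously over $X$. Any
continuous $\phi:X\to\R^n$ is bounded near $p$, and so on some $D_j$. On $D_j$ the
$\ctm$ functions $f_S$ are pairwise at distance $1/j$. By Lemma~\ref{count}(b)
only countably many of them factor through $\phi$, and Lemma~\ref{count}(a)
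finishes the proof.
\end{proof}

\paragraph{Locally Compact, Finite Dimensional}

The next lemma does not assume metrizability, so that it can serve again in
Section~\ref{compact}.

\begin{lemma}\label{finite}
Let $K$ be compact with $\dim K\le n$, let $E\subseteq C(K)$ be countable, and put
$N=4n+3$. There are $\phi_1,\ldots,\phi_N\in C(K)$ such that every $f$ in the
closed linear span of $E$ equals $\sum_{q=1}^Ng_q\circ\phi_q$ for some
$g_q\in C(\R)$. In particular, if $K$ is also metrizable, then $\basic(K)\le N$.
\end{lemma}

\begin{proof}
Let $m=2n+1$. For $f\in E$ and $\epsilon>0$, let $G(f,\epsilon)$ be the set of
$\psi$ in the Banach space $C(K,\R^m)$ such that $\psi(x)\ne\psi(y)$ whenever
$|f(x)-f(y)|\ge\epsilon$. These pairs $(x,y)$ form a compact set, so
$G(f,\epsilon)$ is open.

It is also dense. Given $\psi_0$ and $\delta>0$, take a finite cover of order at
most $n$ by non-empty open sets $U_i$, on each of which $f$ varies by less than
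$\epsilon$ and $\psi_0$ by less than $\delta$. Take a subordinate partition of
unity $(u_i)$. Pick $v_i\in\R^m$ within $\delta$ of $\psi_0(U_i)$ and in general
position, so that any $2n+2$ or fewer of them are affinely independent. Then
$\psi=\sum_iu_iv_i$ is within $2\delta$ of $\psi_0$. Suppose $\psi(x)=\psi(y)$. In
the relation $\sum_i(u_i(x)-u_i(y))v_i=0$ the coefficients sum to zero and at most
$2n+2$ are non-zero, so all are zero. Hence some $U_i$ contains both $x$ and $y$,
and $|f(x)-f(y)|<\epsilon$.

By Baire's theorem some $\psi$ lies in $G(f,1/j)$ for all $f\in E$ and $j\ge1$.
After rescaling and translating, $\psi(K)\subseteq I^m$. Every member of $E$, and
so every $f$ in its closed span, is constant on the fibers of $\psi$. By
compactness and Tietze's theorem, such an $f$ is $F\circ\psi$ with $F\in C(I^m)$.
Theorem~\ref{KST} shows that $\phi_q=\theta_q\circ\psi$, for $q\le2m+1=N$, are as
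required. For metrizable $K$, take $E$ dense in $C(K)$.
\end{proof}

\begin{prop}\label{lc}
If $X$ is locally compact and separable metrizable with $\dim X\le n$, then
$\basic(X)\le 3(N+1)$, where $N=4n+3$.
\end{prop}

\begin{proof}
Take a continuous $r:X\to[0,\infty)$ with every $r^{-1}[0,k]$ compact, for example
the reciprocal of the distance to $\infty$ in the one-point compactification. For
$k=0,1,2,\ldots$ put
\[ u_k=\max(0,1-|r-k|), \qquad W_k=\{u_k>0\}. \]
The $W_k$ are locally finite and have compact closures, and $\sum_ku_k=1$.

The one-point compactification $W_k\cup\{\infty\}$ is metrizable. It has dimension
at most $n$, being the union of a point and countably many compact subsets of $X$.
Its continuous functions vanishing at $\infty$ can be identified with the members
of $C(X)$ vanishing off $W_k$. Lemma~\ref{finite} gives it a basic family
$\psi_{k,1},\ldots,\psi_{k,N}$, and by affine changes we arrange that
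$\psi_{k,q}(\infty)=0$ and $|\psi_{k,q}|\le1$. So for each $f\in C(X)$ there are
$g_{k,q}\in C(\R)$ with
\begin{equation}\label{local}
u_kf=\sum_{q=1}^Ng_{k,q}\circ\psi_{k,q}
\qquad\text{and}\qquad \sum_{q=1}^Ng_{k,q}(0)=0,
\end{equation}
the second equation being the first evaluated at $\infty$.

Let $J$ be one of the three residue classes of $\{0,1,2,\ldots\}$ modulo $3$. The
intervals $[k-1,k+1]$, $k\in J$, are a unit or more apart, so continuous functions
prescribed on them have a common continuous extension to $\R$. Choose $s\in C(\R)$
equal to $k$ on $[k-1,k+1]$ for each $k\in J$, and put
\[ \rho=s\circ r,\qquad \psi_q=\sum_{k\in J}\psi_{k,q}. \]
These continuous functions do not depend on $f$. Given $f$, choose $g_q\in C(\R)$
with $g_q(k+t)=g_{k,q}(t)$ for $k\in J$ and $|t|\le1$. Then
\begin{equation}\label{glue}
\sum_{k\in J}u_kf=\sum_{q=1}^Ng_q\circ(\rho+\psi_q)
-\Big(\sum_{q=1}^Ng_q\Big)\circ\rho .
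\end{equation}
Indeed, on $W_k$ with $k\in J$ we have $\rho=k$ and $\psi_q=\psi_{k,q}$, so both
sides are $u_kf$ by \eqref{local}. Outside these sets every $\psi_q$ is zero, and
both sides vanish.

Adding \eqref{glue} over the three classes gives $f$. So the functions
$\rho,\rho+\psi_1,\ldots,\rho+\psi_N$ from the three classes form a basic family.
\end{proof}

\section{Compact Spaces}\label{compact}

Throughout this section $K$ is compact and $\kappa=w(K)$ is uncountable. Note that
$\cofc{\kappa}$ is uncountable too. By the Stone--Weierstrass theorem, $\kappa$ is
also the least size of a dense subset of $C(K)$.

Let $B$ be the closed unit ball of $C(K)$. Fix $D\subseteq B$ maximal subject to
its members being pairwise at distance at least $1/2$. Any $f\in B$ is within $1/2$
of some $d_0\in D$, and then $2(f-d_0)\in B$. Repeating this step gives
\begin{equation}\label{expand}
f=\sum_{k\ge0}2^{-k}d_k \qquad\text{with all } d_k\in D.
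\end{equation}
So $D$ has dense linear span, and $|D|\ge\kappa$. As $D$ is separated,
$|D|=\kappa$. It also follows from \eqref{expand} that
$|C(K)|\le\kappa^{\aleph_0}$.

\begin{prop}\label{upper}
If $K$ is finite dimensional, then $\basic(K)\le\cofc{\kappa}$.
\end{prop}

\begin{proof}
Take a cofinal family $\mathcal{E}$ of countable subsets of $D$, of least size. By
\eqref{expand}, each $f\in C(K)$ is in the closed span of some $E\in\mathcal{E}$.
So the finite families given by Lemma~\ref{finite}, one for each
$E\in\mathcal{E}$, together form a basic family of size at most $|\mathcal{E}|$.
\end{proof}

\begin{prop}\label{lower}
Whatever the dimension of $K$, $\basic(K)\ge\cofc{\kappa}$.
\end{prop}

\begin{proof}
For a sequence $\mathbf{d}=(d_k)_{k\ge0}$ in $D$, put
$\sigma(\mathbf{d})=\sum_k9^{-k}d_k$. If $d_k\ne d'_k$, and $j\le k$ is the first
place where $\mathbf{d}$ and $\mathbf{d}'$ differ, then
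\[ \|\sigma(\mathbf{d})-\sigma(\mathbf{d}')\|
\ge 9^{-j}\Big(\frac12-2\sum_{i\ge1}9^{-i}\Big)
=\frac{9^{-j}}4\ge\frac{9^{-k}}4 . \]
Given a continuous $\phi:K\to\R^n$, consider the sequences $\mathbf{d}$ for which
$\sigma(\mathbf{d})$ factors through $\phi$. By this estimate and
Lemma~\ref{count}(b), for each $k$ they have only countably many different $k$th
terms. Hence the set $E_\phi\subseteq D$ of all their terms is countable.

Now let $\Phi$ be basic. List any non-empty countable $E\subseteq D$ as a sequence
$\mathbf{d}$. Then $\sigma(\mathbf{d})$ factors through a tuple $\phi$ from $\Phi$,
and so $E\subseteq E_\phi$. Thus these sets $E_\phi$ are cofinal among the
countable subsets of $D$, and $\cofc{\kappa}\le|\Phi|+\aleph_0$. The left side is
uncountable, so it is at most $|\Phi|$.
\end{proof}

\begin{theorem}\label{cpt}
For every compact space $K$ of uncountable weight $\kappa$,
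\begin{itemize}
\item[either] $K$ is finite dimensional, and $\basic(K)=\cofc{\kappa}$,
\item[or] $K$ is infinite dimensional, and $\basic(K)=|C(K)|=\kappa^{\aleph_0}$.
\end{itemize}
\end{theorem}

\begin{proof}
The first case is Propositions~\ref{upper} and~\ref{lower}. For the second, note
that each sequence in $\kappa$ lies in a member of any given cofinal family, and a
countable set carries at most $\ctm$ sequences. With Propositions~\ref{inf}
and~\ref{lower} this gives
\[ \kappa^{\aleph_0}\le\cofc{\kappa}\cdot\ctm\le\basic(K)\le|C(K)|
\le\kappa^{\aleph_0}, \]
and equality holds throughout.
\end{proof}

When $\kappa$ has uncountable cofinality, \cite[Theorem~13]{FG} goes on to replace
$\cofc{\kappa}$ by $\kappa$. Where these two cardinals agree, as they do for
$\kappa<\aleph_\omega$ or under GCH, we have
$\kappa^{\aleph_0}=\max(\kappa,\ctm)$, and the remaining clauses of that theorem
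follow at once. In the finite dimensional case $\basic(K)=\kappa$, and this is
below $\kappa^{\aleph_0}$ exactly when $\kappa<\ctm$. In the infinite dimensional
case $\basic(K)>\kappa$ exactly when $\kappa<\ctm$.

The replacement is not valid in general, however. Magidor \cite{Mag} showed that,
relative to a supercompact cardinal, it is consistent that
$\cofc{\aleph_\omega}>\aleph_{\omega+1}$; see \cite[Section~2.2]{GG}. In that model
the Cantor cube $K$ of weight $\aleph_{\omega+1}$ has $\basic(K)>w(K)$, by
Theorem~\ref{cpt} or by \cite[Theorem~15]{FG}. So the dichotomy should be stated
with $\cofc{\kappa}$, as it is above and in the abstract of \cite{FG}.

\section{Open Questions}

Feng and Gartside also ask how far the compact results extend to Lindel\"of
spaces. Proposition~\ref{inf} applies to these unchanged. The proof of
Proposition~\ref{lower} does not, since it needs the maps $\phi$ to be bounded, and
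we leave this part of their question open.

\begin{ques}
Does every Lindel\"of space $X$ of uncountable weight satisfy
$\basic(X)\ge\cofc{w(X)}$?
\end{ques}

Theorem~\ref{sm} asks only for a finite family, and Proposition~\ref{lc} makes no
attempt to reach the sharp bound $2n+1$ of \cite{FG1}.

\begin{ques}
Can that bound be deduced from Ostrand's theorem for compact spaces by a gluing
identity like \eqref{glue}?
\end{ques}

\end{document}
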